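\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esup}{\operatornamewithlimits{ess\,sup}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On Exactly Minimax Scanning for a Change\\ in One of Several Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the changepoint problem in which a drift $\mu$ appears in one of $N$ Brownian channels and a single movable sensor sees one channel at a time. Minimax results for this problem have so far been asymptotic. Here we solve it exactly under Lorden's criterion, for every $N$ and every bound $B$ on the average run length to false alarm. The optimal procedure watches the channel with the largest Cusum statistic and keeps the other statistics at or above the square root of the largest one, up to a fixed cap. Its operating characteristics are obtained in closed form. As $B\to\infty$, the minimax delay is $(2/\mu^2)\{\log(\mu^2NB/2)+N-2\}+o(1)$.
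\end{abstract}

\section{Introduction}\label{s:Intro}

In many surveillance problems the observer cannot see the whole system at once. A radar points in one direction at a time, and a network monitor inspects one link at a time. A detection policy must then decide where to look as well as when to raise an alarm. Staying with a suspicious channel speeds up detection if the suspicion is right, but it leaves the remaining channels unattended.

For a single channel with known distributions, several exact results are available. The Cusum procedure (Page, 1954) minimizes Lorden's (1971) worst-case delay subject to a bound on the average run length to false alarm (ARL2FA). This is due to Moustakides (1986) in discrete time and to Beibel (1996) and Shiryaev (1996) for Brownian motion. Pollak and Tartakovsky (2009) showed that the Shiryaev-Roberts procedure is exactly optimal for a change that follows many false alarms, and named target detection as a use for this result. Tajer (2026) recently treated Pollak's criterion non-asymptotically.

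The problem with several channels and one sensor goes back to Shiryaev (1963, 1964), who studied a target that may appear in any of $N$ directions and computed the delay of a scan built from Wald's tests. Dragalin (1996) proposed a related scanning rule. Xu, Mei and Moustakides (2021) showed that a myopic Cusum scan in discrete time has bounded excess delay as the ARL2FA grows. Veeravalli, Fellouris and Moustakides (2024) obtained first-order optimality under Lorden's criterion for general controlled sensing. See also Gopalan, Lakshminarayanan and Saligrama (2021), Kartzman, Hawkins and Hale (2026), and the survey by Halme and Koivunen (2026). To our knowledge, no exactly minimax procedure has been found for any $N\ge2$.

In this paper we work with Shiryaev's Brownian model. There are $N\ge2$ channels, and we write $n=N-1$. A sensor pointed at a channel records a standard Brownian motion with drift $\mu\neq0$ if that channel has changed, and with no drift otherwise. We measure time in units of $2/\mu^2$, which amounts to taking $\mu=\sqrt2$. Let $\alpha^i_t$ be the share of the sensor given to channel $i$ at time $t$, and let $Y^i_t$ be $\sqrt2$ times the signal accumulated from that channel.

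Formally, a \emph{strategy} consists of a probability space with a filtration $(\Fc_t)$ satisfying the usual conditions and a measure $\Pb_\infty$, a progressively measurable process $\alpha_t$ with $\alpha^i_t\ge0$ and $\sum_i\alpha^i_t=1$, and continuous martingales $Y^1,\dots,Y^N$ starting from $0$ with
\[
d\langle Y^i\rangle_t=2\alpha^i_t\,dt,\qquad \langle Y^i,Y^j\rangle=0\quad(i\ne j).
\]
This covers adaptive switching, randomization and splitting of the sensor. Put
\[
\Lambda^i_t=\exp\Big(Y^i_t-\int_0^t\alpha^i_s\,ds\Big).
\]
A change in channel $i$ at time $\nu$ corresponds to the measure $\Pb_{\nu,i}$ with density $\Lambda^i_t/\Lambda^i_\nu$ on $\Fc_t$, $t\ge\nu$. Under it, $Y^i$ has drift $2\alpha^i_t$ after $\nu$.

A \emph{procedure} is a strategy together with a stopping time $T$. Its conditional delay is
\begin{equation}\label{cond}
J^i_\nu=\Eb_{\nu,i}[(T-\nu)^+\mid\Fc_\nu]
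=\Eb_\infty\Big[\int_\nu^{T\vee\nu}\frac{\Lambda^i_t}{\Lambda^i_\nu}\,dt\Bigm|\Fc_\nu\Big].
\end{equation}
The problem is to minimize Lorden's delay
\[
\Jc=\max_i\,\sup_{\nu\ge0}\,\esup J^i_\nu
\]
over all procedures with $\Eb_\infty T\ge B$.

Here we solve this problem for every $N\ge2$ and every $B>0$. In Section~\ref{s:Proc} we define a procedure and compute its ARL2FA and its delay. In Section~\ref{s:Opt} we prove that no procedure does better. We also deduce the large-$B$ expansion of the minimax delay and a lower bound for the discrete-time Gaussian problem.

Several ingredients have earlier sources. Watching the leading channel is the rule of Posner and Rumsey (1966) and Zigangirov (1966) for locating a drift that is present from the start; Ernst, Rogers and Zhou (2020) showed that it is not always optimal there. Viewing Lorden's problem as a game against an opponent who places the change adaptively is due to Ritov (1990) and Beibel (1996). Separately concave functions were used to bound switching problems by Mandelbaum, Shepp and Vanderbei (1990). The new elements are the square-root coupling of the statistics and the explicit functions of Lemma~\ref{L2}.

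\section{Scanning with coupled Cusum statistics}\label{s:Proc}

We start with a heuristic account of the procedure, which the proofs do not use. Suppose the alarm threshold on the logarithmic scale is $h$, the watched channel stands at $w$, and the others wait at $v<w$. If the change now occurs in a waiting channel, it takes about $w-v$ units of time for the watched statistic to fall to $v$. It then takes about $h-v$ for the right one to climb to $h$. With ordinary Cusum statistics $v=0$, so the worst total is about $2h$. To hold it near $h$ we need $v\ge w/2$. The lifting can stop when $w$ is close to $h$, since the watched channel is then likely to trigger the alarm by itself.

Throughout,
\[
g(x)=x-1-\log x,\qquad x>0.
\]
For $b>1$, define $m\in(1,\sqrt b)$ and $D>0$ by
\begin{equation}\label{mD}
D=g\Big(\frac b{m^2}\Big)=g\Big(\frac1b\Big)+n\Big(1-\frac1m\Big)\Big(1-\frac mb\Big).
\end{equation}
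As $m$ goes from $1$ to $\sqrt b$, the middle expression decreases from $g(b)$ to $0$, and the last one increases from $g(1/b)\in(0,g(b))$. So $m$ exists, is unique, and is continuous in $b$. Given $B>0$, we fix $b$ so that
\begin{equation}\label{Bb}
B=\frac1N\Big[g(b)+n\,g\Big(\frac bm\Big)+n\,g(m)\Big].
\end{equation}
This is possible because the right side is continuous in $b$, tends to $0$ as $b\to1$, and tends to infinity with $b$.

The detection statistics $C^i_t$, their maximum $M_t$ and the \emph{floor} $f_t$ are defined by
\begin{equation}\label{stat}
\begin{gathered}
C^i_t=\Lambda^i_te^{K^i_t},\qquad M_t=\max_iC^i_t,\qquad f_t=\min\big(\sqrt{M_t},\,m\big),\\
K^i_t=\sup_{s\le t}\big[\log(f_s/\Lambda^i_s)\big]^+ .
\end{gathered}
\end{equation}
On each bounded interval, the right side of the last equation is a contraction in $K$ with constant $1/2$ in the supremum norm, as in Harrison and Reiman (1981). Hence \eqref{stat} has a unique continuous solution, which is adapted and depends continuously on the path of $\log\Lambda$. We have $C^i_0=1$ and $C^i_t\ge f_t\ge1$, and $K^i$ increases only when $C^i=f$. With $f\equiv1$ these would be the ordinary Cusum statistics in multiplicative form.

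A strategy \emph{follows the leader} if, for almost every $t$, $\alpha^i_t=0$ whenever $C^i_t<M_t$. Our procedure uses such a strategy and stops at
\begin{equation}\label{Tstar}
T^*=\inf\{t: M_t\ge b\}.
\end{equation}

\begin{lemma}\label{L1}
Strategies that follow the leader exist. Under any of them, the process $p_t=\min_iC^i_t$ has the following properties almost surely.

(i) For almost every $t$ the leading channel is unique and receives the whole sensor.

(ii) The process $p$ has finite variation and is nonincreasing on every interval on which $p>f$.

(iii) At all times $p_t\le m$, and at least $n$ of the statistics equal $p_t$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let the sensor move to a leading channel at the times $0,\varepsilon,2\varepsilon,\dots$, and put $A^i_t=\int_0^t\alpha^i_s\,ds$. The laws of $(Y,A)$ are tight, and all moments of $Y_t$ are bounded uniformly in $\varepsilon$. Take a weak limit as $\varepsilon\to0$. In the limit, $A$ has a derivative in the simplex, and the processes $Y^i$, $(Y^i)^2-2A^i$ and $Y^iY^j$ $(i\ne j)$ are martingales for the filtration generated by $(Y,A)$. So the limit is a strategy.

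The functional $\sum_i\int_0^t(M_s-C^i_s)\,dA^i_s$ is continuous in $(Y,A)$. Before the limit it is at most $2t$ times the modulus of continuity of $C$ on $[0,t]$ at scale $\varepsilon$. It therefore vanishes in the limit, and the limiting strategy follows the leader.

Now take any strategy that follows the leader. We have $dC^i=C^i\,dY^i+C^i\,dK^i$. The occupation times formula for $C^i-C^j$ gives $\alpha^i=\alpha^j=0$ almost everywhere on $\{C^i=C^j\}$. Since the whole sensor goes to leading channels, (i) follows.

For $i\ne j$, Tanaka's formula gives
\[
d(C^i\wedge C^j)=1_{\{C^i\le C^j\}}\,dC^i+1_{\{C^j<C^i\}}\,dC^j-d\ell
\]
with $\ell$ nondecreasing. By (i), the martingale parts on the right vanish. Thus $C^i\wedge C^j$ has finite variation and is nonincreasing on every interval on which it exceeds $f$. Taking the minimum over pairs proves (ii).

Let $k$ be a third channel. While $C^i\wedge C^j>C^k$, the left side exceeds $f$ and is nonincreasing. The right side is unobserved, hence nondecreasing. The difference starts at $0$, so it never becomes positive. The same argument applies with the constant $m$ in place of $C^k$. This proves (iii).
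\end{proof}

Thus, whatever $N$ is, the procedure stores only $M_t$, $p_t$ and the name of the leading channel.

\begin{theorem}\label{Th1}
Use a strategy that follows the leader, and stop at $T^*$.

(i) $\Eb_\infty T^*=B$.

(ii) $\Jc=D$.

(iii) Suppose that at time $\nu$ every channel $i$ in a nonempty set $I$ acquires a drift $\theta_i\mu$ with $\theta_i\ge1$. Then the conditional expectation of $(T^*-\nu)^+$ given $\Fc_\nu$ is still at most $D$.
\end{theorem}

\begin{proof}
Define
\begin{align*}
F(M,p)&=\frac1N\big[g(M)+n\,g(M/p)+n\,g(p)\big],\\
\delta_1(M,p)&=D-g(1/M)-n(1-1/p)(1-p/M),\\
\delta_2(M,p)&=D-g(M/p^2).
\end{align*}
For $1\le p\le M$ we have $\delta_1,\delta_2\le D$, and $\delta_1=\delta_2$ when $M=p$. By \eqref{mD} and \eqref{Bb},
\[
F(b,m)=B,\qquad \delta_1(b,m)=\delta_2(b,m)=0.
\]
The first derivatives are
\begin{equation}\label{der}
\begin{aligned}
N\partial_MF&=1+\frac np-\frac NM,& N\partial_pF&=n\Big(1-\frac M{p^2}\Big),\\
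\partial_M\delta_1&=-\frac{M+np-N}{M^2},& \partial_p\delta_1&=n\Big(\frac1M-\frac1{p^2}\Big),\\
\partial_M\delta_2&=\frac1M-\frac1{p^2},& \partial_p\delta_2&=\frac2p\Big(\frac M{p^2}-1\Big).
\end{aligned}
\end{equation}
All six vanish at $(1,1)$, and the three $p$-derivatives vanish on $M=p^2$. Moreover,
\begin{equation}\label{gen}
M^2\partial_M^2F=1,\qquad M^2\partial_M^2\delta_1+2M\partial_M\delta_1=-1,\qquad M^2\partial_M^2\delta_2=-1.
\end{equation}

We shall apply It\^o's formula and split each integral between two sets of times.

On the open set $\{M>p\}$ the leader, say $i$, is locally constant, and $dM=M\,dY^i$. There $p$ is locally nondecreasing and grows only when $p=f$. As $p$ cannot exceed $m$, the measure $dp$ on this set is carried by $\{M=p^2\}$.

The set $\{M=p\}$ is Lebesgue null, so the $dt$ and $dY^j$ integrals over it vanish. The measures $dK^j$ on it are carried by $\{M=p=1\}$, where all the derivatives \eqref{der} vanish. Since $M=\sum_jC^j-np$, only the terms in $dp$ remain, with $dM$ replaced by $-n\,dp$.

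Up to time $T^*$ the pair $(M,p)$ stays in $[1,b]\times[1,m]$. At $T^*$ it equals $(b,m)$, because $b>m^2$.

Proof of (i). On $M=p$ we have $\partial_pF-n\partial_MF=0$. Together with \eqref{gen}, this shows that $F(M_t,p_t)-t$, stopped at $T^*$, is a $\Pb_\infty$-martingale starting from $0$. Since $F$ is bounded on the state space, $\Eb_\infty T^*<\infty$ and $\Eb_\infty T^*=F(b,m)=B$.

Proof of (ii) and (iii). Put
\[
V_t=\delta_2(M_t,p_t)+\sum_{i\in I}(\delta_1-\delta_2)(C^i_t,p_t).
\]
This equals $\delta_1(M_t,p_t)$ when the leader is in $I$, and $\delta_2(M_t,p_t)$ otherwise. So $V$ is bounded up to $T^*$, with $V_t\le D$, $V_0=D$ and $V_{T^*}=0$.

Work after time $\nu$ under the measure described in (iii). On $\{M>p\}$, the drift of $V$ is $-1$ if the leader is not in $I$. If the leader is $i\in I$, the drift is
\[
-1+2(\theta_i-1)M\partial_M\delta_1\le-1.
\]
On $\{M=p\}$, the coefficient of $dp$ is
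\[
-n\partial_M\delta_2+\partial_p\delta_2+|I|(\partial_p\delta_1-\partial_p\delta_2)
=(|I|-1)(N+1)\frac{p-1}{p^2}.
\]
When $M=p>1$ we have $p>f$, so $dp\le0$ by Lemma~\ref{L1}(ii).

Hence $V_t+t$, stopped at $T^*$, is a supermartingale after $\nu$. It is a martingale if $I=\{i\}$ and $\theta_i=1$. As $V$ is bounded, the conditional delay on $\{T^*>\nu\}$ is finite and at most $V_\nu\le D$. In the martingale case it equals $V_\nu$, so $J^i_0=D$. This proves (ii) and (iii).
\end{proof}

\begin{remark}
Setting $N=1$ in \eqref{Bb} and in the last expression of \eqref{mD} gives $B=g(b)$ and $D=g(1/b)$. These are the classical operating characteristics of the Cusum procedure for Brownian motion.
\end{remark}

\section{Minimizing the worst-case delay}\label{s:Opt}

We first outline the argument. Give weight $y_i$ to the hypothesis that channel $i$ has already changed, and consider the payoff
\[
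N\,\Eb_\infty T-\sum_iy_i\,\Eb_{0,i}T=\Eb_\infty\int_0^T\Big(N-\sum_iy_i\Lambda^i_t\Big)dt .
\]
If $\Jc\le D$, then raising a weight by $u$ lowers the payoff by at most $Du$. So an opponent may raise the weights at any time, at the price $D$ per unit. To bound the payoff we need a nonnegative function of the weights with two properties. It must bound the gain from watching any channel, and it must fall at rate at least $D$ where the opponent acts.

A competing procedure need not keep the waiting channels level, so this function has to be defined in $N$ variables. We build it from two pieces. For $y\in(0,\infty)^N$ write
\[
S=\sum_iy_i,\qquad \pi=\prod_iy_i,\qquad p=\min_iy_i,
\]
and let $y\vee q$ be the vector with coordinates $\max(y_i,q)$. The opponent keeps the weights in the union of
\[
\Rc_1=\{\pi\ge m^{N+1}\},\qquad \Rc_2=\{\pi\le\min(p,m)^{N+1}\}.
\]
On $\Rc_2$ we have $p^N\le\pi\le p^{N+1}$, so $p\ge1$ and $\Rc_2$ is compact. It contains $\one=(1,\dots,1)$.

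\begin{lemma}\label{L2}
There are continuously differentiable functions $U_1,U_2$ on $(0,\infty)^N$ with the following properties.

(i) $U_1$ is smooth, and $y_j^2\partial_j^2U_1=S-N$ for every $j$. The difference $U_1-U_2$ is convex in each variable separately and vanishes on $\{p\ge m\}$.

(ii) Let $y_j=p\le m$. If $\pi=m^{N+1}$, then $\partial_jU_1\le-D$. If $\pi=p^{N+1}$, then $\partial_jU_2=-D$.

(iii) $U_1\ge0$ on $\Rc_1$, and $U_2\ge0$ on $\Rc_2$. Also, $U_1\to\infty$ as $S\to\infty$ within $\Rc_1$.

(iv) $U_2(\one)=N(B-D)$.
\end{lemma}

\begin{proof}
We use two auxiliary functions on $(0,\infty)$:
\[
\omega(x)=\int_1^x(x-v)\Big(1-\frac1v\Big)^2dv,\qquad
k(x)=\frac{x+1}{x-1}\log x-2,\quad k(1)=0.
\]
Since $k(e^u)=u\coth(u/2)-2$, we have $k(1/x)=k(x)\ge0$, and $k$ increases to infinity on $[1,\infty)$. Also,
\begin{equation}\label{om}
\omega'(x)=x-\frac1x-2\log x=[g(x)-k(x)]\,g'(x).
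\end{equation}

Put $x_i=y_i/m$, $L=\sum_i\log x_i$ and $G=\sum_ig(x_i)$, so that $S/m=N+G+L$. Define
\begin{equation}\label{U1}
U_1(y)=m\Big\{\Phi(L)+\frac{G^2}2-\sum_i\omega(x_i)-\lambda G+c\Big\},
\end{equation}
where
\[
\Phi(L)=\int_{\log(b/m)}^L\big[g(e^v/m)-D\big]dv,\qquad \lambda=D-\log m-N\Big(1-\frac1m\Big),
\]
and the constant $c$ is chosen so that $U_1(b,m,\dots,m)=0$. Differentiating gives
\begin{align}
\partial_jU_1&=\frac{g(e^L/m)-D}{x_j}+(G-\lambda)g'(x_j)-\omega'(x_j)\label{dU1a}\\
&=g\Big(\frac{\pi}{m^Ny_j}\Big)-g\Big(\frac{y_j}m\Big)+(S-N)\Big(\frac1m-\frac1{y_j}\Big)-D.\label{dU1}
\end{align}
The second line follows from the first on substituting $G=S/m-N-L$ and the value of $\lambda$. In particular,
\begin{equation}\label{axis}
\partial_1U_1(M,m,\dots,m)=-\delta_1(M,m).
\end{equation}

For $q\ge1$ let
\[
c_q(y)=\frac Nq\Big[\prod_i\frac{y_i}q-1-\sum_i\Big(\frac{y_i}q-1\Big)\Big]+\frac1{q^2}\sum_{i<j}(y_i-q)(y_j-q),
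\]
and define
\begin{equation}\label{U2}
U_2(y)=U_1(y)+\int_1^m\big[c_q(y)-c_q(y\vee q)\big]dq .
\end{equation}
The integrand is locally Lipschitz in $y$, uniformly in $q$, and is smooth near $y$ unless $q$ is a coordinate of $y$. So $U_2$ is continuously differentiable.

Proof of (i). The first term of \eqref{dU1} does not depend on $y_j$. Differentiating the other terms gives $\partial_j^2U_1=(S-N)/y_j^2$.

The polynomial $c_q$ is a combination, with nonnegative coefficients, of products of distinct factors $y_i-q$. Hence $c_q(y)$ is affine in each variable, and $c_q(y\vee q)$ is convex in each variable. The two agree when $p\ge q$. This proves (i).

Proof of (ii). Let $\pi=m^{N+1}$ and $x=y_j/m\le1$. Then $L=\log m>0$, so
\[
(S-N)/m\ge S/m-N=G+L\ge g(x).
\]
By \eqref{dU1},
\[
\partial_jU_1+D\le g(1/x)-g(x)-g(x)\Big(\frac1x-1\Big)=-\Big(\frac1x-1\Big)k(x)\le0.
\]

Next let $y_j=p\in[1,m]$, and put $\pi'=\pi/p$ and $S'=S-p$. In \eqref{U2}, the values $q<p$ contribute nothing to $\partial_jU_2$. A value $q>p$ contributes
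\[
\partial_jc_q(y)=N\pi'q^{-N-1}+(S'-N)q^{-2}-n/q .
\]
The integral of this over $[p,m]$ is
\[
\pi'(p^{-N}-m^{-N})+(S'-N)\Big(\frac1p-\frac1m\Big)-n\log\frac mp .
\]
Adding \eqref{dU1}, we obtain
\begin{equation}\label{dU2}
\partial_jU_2=g\Big(\frac{\pi}{p^{N+1}}\Big)-D\qquad\text{whenever }y_j=p\in[1,m].
\end{equation}
Since $\pi=p^{N+1}$ forces $p\ge1$, this proves (ii).

Proof of (iii). We show that $U_1\ge0$ on the set $\{L\ge0\}$, which contains both $\Rc_1$ and $\{p\ge m\}$.

By \eqref{mD}, $g(1/m)<g(1/b)\le D$ and $g(b/m^2)=D$. So the integrand of $\Phi$ is negative on $[0,\log(b/m))$ and positive beyond $\log(b/m)$. Thus $\Phi\ge0$ on $[0,\infty)$, and $\Phi(L)\to\infty$ as $L\to\infty$.

For $s\ge0$, let $x_-(s)\le1\le x_+(s)$ be the roots of $g(x)=s$, and put $\Omega(s)=\omega(x_+(s))$. By \eqref{om},
\[
\omega(x_\pm(s))=\int_0^s\big[r-k(x_\pm(r))\big]dr .
\]
Since $g(1/x)\le g(x)$ for $x\ge1$, we have $x_-\le1/x_+$, and hence $k(x_-)\ge k(x_+)$. Therefore
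\[
\omega(x)\le\Omega(g(x))\qquad\text{for all }x>0.
\]

The function $\Omega$ is convex. Indeed, $\Omega'(g(x))=\omega'(x)/g'(x)$ for $x>1$. The derivative of this ratio has the sign of $(1-1/x)^3-\omega'(x)/x^2$, which is positive because $\omega'(x)\le(x-1)(1-1/x)^2$. As $\Omega(0)=0$, $\Omega$ is superadditive, and so $\sum_i\omega(x_i)\le\Omega(G)$. It follows that
\begin{equation}\label{lower}
U_1/m\ge\Phi(L)+\Xi(G),\qquad\text{where}\quad \Xi(G)=\frac{G^2}2-\Omega(G)-\lambda G+c .
\end{equation}
Equality holds at $y=(b,m,\dots,m)$, so $\Xi(g(b/m))=0$.

Now $\Xi'(s)=k(x_+(s))-\lambda$, which increases to infinity. At $y=(b,m,\dots,m)$, formulas \eqref{dU1a} and \eqref{om} give
\[
\partial_1U_1=[k(b/m)-\lambda]\,g'(b/m),
\]
while \eqref{axis} gives $\partial_1U_1=0$. Hence $\Xi'(g(b/m))=0$. So $\Xi\ge0$, and $\Xi(G)\to\infty$ as $G\to\infty$. Since $S/m=N+G+L$, both assertions about $U_1$ follow from \eqref{lower}.

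Let $y\in\Rc_2$. If $p\ge m$, then $U_2(y)=U_1(y)\ge0$. Otherwise follow the path $y\vee q$ for $p\le q\le m$. The ratio $\pi(y\vee q)/q^{N+1}$ is nonincreasing in $q$ and is at least $1/q$, so it stays in $[1/m,1]$. By \eqref{dU2} and $g(1/m)<D$, the function $U_2$ decreases along the path. Hence $U_2(y)\ge U_1(y\vee m)\ge0$.

Proof of (iv). Go from $(b,m,\dots,m)$ to $m\one$ using \eqref{axis}, and then along the diagonal to $\one$ using \eqref{dU2}. This gives
\[
U_2(\one)=\int_m^b\delta_1(M,m)\,dM+N\int_1^m\big[D-g(1/q)\big]dq .
\]
Let $\delta=\delta_1(m,m)=D-g(1/m)$. Integration by parts shows that the two terms equal
\[
-m\delta+b-m+(nm-N)\log(b/m)\qquad\text{and}\qquad N\big[m\delta-D+g(m)\big].
\]
From $D=g(b/m^2)$ we get $m\delta=b/m-1-m\log(b/m)$. The sum is therefore
\[
g(b)+n\,g(b/m)+n\,g(m)-ND=N(B-D).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Th2}
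Let $N\ge2$ and $B>0$, and let $b$, $m$ and $D$ be given by \eqref{mD} and \eqref{Bb}. Every procedure with $\Eb_\infty T\ge B$ has $\Jc\ge D$. Hence following the leader among the statistics \eqref{stat} and stopping at \eqref{Tstar} is exactly minimax, i.e.,
\[
\min\{\Jc:\Eb_\infty T\ge B\}=D\qquad\text{for every }B>0 .
\]
The same procedure is minimax, with the same value, if the worst case is also taken over all the changes described in Theorem~\ref{Th1}(iii).
\end{theorem}

\begin{proof}
Fix $0\le D'<D$ and $0<\eta<N$. Let $\Pc$ be the class of procedures with bounded $T$ and $\Jc\le D'$. Define
\[
\Theta(y)=\sup_{\Pc}\,\Eb_\infty\int_0^T\Big(N-\eta-\sum_iy_i\Lambda^i_t\Big)dt
=\sup_{\Pc}\Big\{(N-\eta)\Eb_\infty T-\sum_iy_i\Eb_\infty J^i_0\Big\}.
\]
We shall show that $\Theta(\one)\le U_2(\one)$.

\emph{Step 1. Bounds on $\Theta$.} Take a procedure in $\Pc$. By Markov's inequality,
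\[
\Pb_{\nu,1}(T\le\nu+2D\mid\Fc_\nu)\ge1/2.
\]
The conditional second moment of $\Lambda^1_{\nu+2D}/\Lambda^1_\nu$ under $\Pb_\infty$ is at most $e^{4D}$. So the Cauchy--Schwarz inequality gives
\[
\Pb_\infty(T\le\nu+2D\mid\Fc_\nu)\ge e^{-4D}/4,
\]
and hence $\Eb_\infty T\le8De^{4D}$. Since $T=0$ is allowed, $\Theta$ is nonnegative and bounded. Since $0\le J^i_0\le D'$,
\begin{equation}\label{lip}
-D'\sum_iu_i\le\Theta(y+u)-\Theta(y)\le0\qquad\text{for }u\ge0 .
\end{equation}
In particular, $\Theta$ is continuous.

\emph{Step 2. Restarting a procedure.} For a procedure in $\Pc$, the process
\[
\Lambda^i_tJ^i_t+\int_0^{t\wedge T}\Lambda^i_s\,ds=\Eb_\infty\Big[\int_0^T\Lambda^i_s\,ds\Bigm|\Fc_t\Big]
\]
is a uniformly integrable martingale. With its right-continuous version, $J^i_t\le D'$ for all $t$ simultaneously. By optional sampling, the last expression in \eqref{cond} is at most $D'$ also when $\nu$ is a bounded stopping time.

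Let $\tau$ be a bounded stopping time. Shift the procedure by $\tau$, with alarm time $(T-\tau)^+$, and condition on any event of $\Fc_\tau$ that has positive probability. The result is again a procedure in $\Pc$. Therefore, for each fixed $y$, almost surely
\begin{equation}\label{restart}
\Eb_\infty\Big[\int_\tau^{T\vee\tau}\Big(N-\eta-\sum_iy_i\frac{\Lambda^i_t}{\Lambda^i_\tau}\Big)dt\Bigm|\Fc_\tau\Big]\le\Theta(y)\,1_{\{T>\tau\}} .
\end{equation}
The left side is affine in $y$ and $\Theta$ is continuous. So \eqref{restart} holds for all $y$ at once, and $y$ may be taken $\Fc_\tau$-measurable.

\emph{Step 3. Comparison.} Let $\Rc=\Rc_1\cup\Rc_2$, and let $U=U_1$ on $\Rc_1$ and $U=U_2$ on $\Rc_2$. On the intersection $p\ge m$, so $U$ is well defined and continuous.

Suppose that $\beta=\sup_\Rc(\Theta-U)>0$. Since $\pi\ge1$ on $\Rc$, the sets $\Rc\cap\{S\le s\}$ are compact. By Lemma~\ref{L2}(iii) and Step 1, the supremum is attained at some point $y^*$. There are three cases.

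(a) At $y^*$, $\pi=m^{N+1}$ and $p\le m$. Raising a smallest coordinate keeps the point in $\Rc_1$. By Lemma~\ref{L2}(ii) and \eqref{lip}, $\Theta-U$ then increases at initial rate at least $D-D'$. This contradicts maximality.

(b) At $y^*$, $\pi=p^{N+1}$ and $p<m$. Raise all the smallest coordinates by the same small amount. At most $N$ coordinates move, so $\pi/p^{N+1}$ decreases and the point stays in $\Rc_2$. Lemma~\ref{L2}(ii) and \eqref{lip} again contradict maximality.

(c) Otherwise $y^*$ lies in one of the open sets $\{\pi>m^{N+1}\}$ and $\{\pi<p^{N+1}\}$. Both are contained in $\Rc$. On the first $U=U_1$, and on the second $U=U_2$. Choose a closed ball around $y^*$ inside the relevant set.

For a procedure in $\Pc$, put $y^i_t=y^*_i\Lambda^i_t$ and $S_t=\sum_iy^i_t$. Let $\tau$ be the minimum of $1$ and the time at which $y_t$ reaches the boundary of the ball. Up to $\tau$, the quadratic variation of $y_t$ grows at a bounded rate. By Doob's inequality, $\Eb_\infty\tau\ge\kappa$ for a constant $\kappa>0$ that does not depend on the procedure.

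By It\^o's formula and Lemma~\ref{L2}(i), the process $U_1(y_t)+\int_0^t(N-S_s)\,ds$, stopped at $\tau$, is a martingale. The coordinates of $y_t$ are orthogonal martingales. So a continuous, separately convex function of $y_{t\wedge\tau}$ is a submartingale, as one sees by mollifying the function and applying It\^o's formula. This applies to $U_1-U_2$. For either open set, then,
\[
U(y_t)+\int_0^t(N-S_s)\,ds,
\]
stopped at $\tau$, is a supermartingale.

On the ball, $\Theta\le U+\beta$ and $U\ge0$. Using \eqref{restart} with $y=y_\tau$, we obtain
\begin{align*}
\Eb_\infty\int_0^T(N-\eta-S_t)\,dt
&\le\Eb_\infty\Big[\int_0^{T\wedge\tau}(N-\eta-S_t)\,dt+\big(U(y_\tau)+\beta\big)1_{\{T>\tau\}}\Big]\\
&\le U(y^*)+\beta-\eta\,\Eb_\infty(T\wedge\tau)-\beta\,\Pb_\infty(T\le\tau)\\
&\le\Theta(y^*)-\kappa\min(\eta,\beta).
\end{align*}
The last line uses $T\wedge\tau+1_{\{T\le\tau\}}\ge\tau$, which holds because $\tau\le1$. Taking the supremum over $\Pc$ gives $\Theta(y^*)<\Theta(y^*)$, a contradiction.

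Hence $\Theta\le U$ on $\Rc$.

\emph{Step 4. Conclusion.} Take any procedure with $\Jc=D'<D$. For every $H>0$, stopping at $T\wedge H$ gives a member of $\Pc$. By Step 3 and Lemma~\ref{L2}(iv),
\[
(N-\eta)\,\Eb_\infty(T\wedge H)-ND'\le\Theta(\one)\le N(B-D).
\]
Letting $\eta\to0$ and $H\to\infty$, we find $\Eb_\infty T\le B-(D-D')<B$. This proves the lower bound. The remaining assertions follow from Theorem~\ref{Th1}.
\end{proof}

In the two corollaries we return to the original time scale. Write $D_N(B)$ for the value $D$ determined by \eqref{mD} and \eqref{Bb}.

\begin{corollary}\label{Cor1}
For drift $\mu$, the minimax delay under the constraint $\Eb_\infty T\ge B$ is $(2/\mu^2)D_N(\mu^2B/2)$. For fixed $N$ and $\mu$, as $B\to\infty$, it equals
\[
\frac2{\mu^2}\Big\{\log\frac{\mu^2B}2+\log N+N-2\Big\}+O\Big(\sqrt{\frac{\log B}B}\Big).
\]
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{Th2} after rescaling time. For the second, work in the normalized units. As $B\to\infty$ we have $b\to\infty$, and the last expression in \eqref{mD} gives $D=\log b+O(1)$. The middle expression then gives $b/m^2\sim\log b$. So $1/m$ and $m/b$ are both $O(\varepsilon)$, where $\varepsilon=\sqrt{(\log b)/b}$. Consequently $D=\log b+N-2+O(\varepsilon)$, and $NB=b\,(1+O(\varepsilon))$ by \eqref{Bb}.
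\end{proof}

\begin{corollary}\label{Cor2}
In discrete time, let one of $N$ channels be sampled at each step. Suppose the observations are $\mathcal N(0,1)$, except that those from channel $i$ are $\mathcal N(\mu,1)$ after step $k$. Let $\mathcal G_k$ be the history after $k$ steps, including the choice of the next channel. Then every procedure with $\Eb_\infty T\ge B$ satisfies
\[
\max_i\,\sup_{k\ge0}\,\esup\Eb_{k,i}[(T-k)^+\mid\mathcal G_k]\ge\frac2{\mu^2}D_N\Big(\frac{\mu^2B}2\Big)-1 .
\]
\end{corollary}

\begin{proof}
Realize the $k$th observation as the increment of the recorded signal over $(k-1,k]$. This defines a continuous-time procedure with the same ARL2FA. For a change at time $\nu$, put $k=\lceil\nu\rceil$ and note that $(T-\nu)^+\le1+(T-k)^+$. Conditioning on $\Fc_k$ shows that the Lorden delay of this procedure exceeds the left side above by at most $1$. Now apply Corollary~\ref{Cor1}.
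\end{proof}

\begin{remark}
If all $N$ channels are observed at once and each has its own Cusum, the worst-case delay is $(2/\mu^2)\{\log(\mu^2NB/2)-1\}+o(1)$ (Hadjiliadis, Zhang and Poor, 2009). By Corollary~\ref{Cor1}, giving up $N-1$ of the $N$ sensors adds only $2(N-1)/\mu^2+o(1)$ to this.
\end{remark}

\begin{remark}
Exact optimality is proved here for identical Brownian channels and one sensor. As is usual in continuous-time scanning, the optimal strategy switches without any minimal dwell time, and Lemma~\ref{L1} constructs it as a weak solution. For discrete time we prove only the lower bound of Corollary~\ref{Cor2}.
\end{remark}

\begin{remark}
For applications such as target search, Theorem~\ref{Th2} suggests a design rule. Evidence against the watched channel should also raise the statistics of the unwatched ones, by half as much on the logarithmic scale and up to a cap. This compensates those channels for the time during which a change in them would go unseen.
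\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beibel, M. (1996). A note on Ritov's Bayes approach to the minimax property of the cusum procedure. \emph{Ann. Statist.} \textbf{24}, 1804--1812.

Dragalin, V. (1996). A simple and effective scanning rule for a multi-channel system. \emph{Metrika} \textbf{43}, 165--182.

Ernst, P. A., Rogers, L. C. G. and Zhou, Q. (2020). When is it best to follow the leader? \emph{Stochastic Process. Appl.} \textbf{130}, 3394--3407.

Gopalan, A., Lakshminarayanan, B. and Saligrama, V. (2021). Bandit quickest changepoint detection. arXiv:2107.10492.

Hadjiliadis, O., Zhang, H. and Poor, H. V. (2009). One shot schemes for decentralized quickest change detection. \emph{IEEE Trans. Inform. Theory} \textbf{55}, 3346--3359.

Halme, T. and Koivunen, V. (2026). Multi-stream quickest change detection: foundations and recent advances. arXiv:2604.18008.

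Harrison, J. M. and Reiman, M. I. (1981). Reflected Brownian motion on an orthant. \emph{Ann. Probab.} \textbf{9}, 302--308.

Kartzman, J., Hawkins, C. and Hale, M. (2026). Approximately optimal multi-stream quickest change detection. arXiv:2601.22561.

Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} \textbf{42}, 1897--1908.Mandelbaum, A., Shepp, L. A. and Vanderbei, R. J. (1990). Optimal switching between a pair of Brownian motions. \emph{Ann. Probab.} \textbf{18}, 1010--1033.

Moustakides, G. V. (1986). Optimal stopping times for detecting changes in distributions. \emph{Ann. Statist.} \textbf{14}, 1379--1387.

Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} \textbf{41}, 100--115.

Pollak, M. and Tartakovsky, A. G. (2009). Optimality properties of the Shiryaev-Roberts procedure. \emph{Statist. Sinica} \textbf{19}, 1729--1739. arXiv:0710.5935.

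Posner, E. C. and Rumsey, H. (1966). Continuous sequential decision in the presence of a finite number of hypotheses. \emph{IEEE Trans. Inform. Theory} \textbf{12}, 248--255.

Ritov, Y. (1990). Decision theoretic optimality of the CUSUM procedure. \emph{Ann. Statist.} \textbf{18}, 1464--1469.

Shiryaev, A. N. (1963). On the detection of disorder in a manufacturing process. I. \emph{Theory Probab. Appl.} \textbf{8}, 247--265.

Shiryaev, A. N. (1964). Detection of randomly appearing targets in a multi-channel system (in Russian). \emph{Trudy Mat. Inst. Steklov.} \textbf{71}, 113--117.

Shiryaev, A. N. (1996). Minimax optimality of the method of cumulative sums (cusum) in the case of continuous time. \emph{Russian Math. Surveys} \textbf{51}, 750--751.

Tajer, A. (2026). Pollak's minimax quickest change detection: non-asymptotic optimality. arXiv:2608.29491.

Veeravalli, V. V., Fellouris, G. and Moustakides, G. V. (2024). Quickest change detection with controlled sensing. \emph{IEEE J. Sel. Areas Inform. Theory} \textbf{5}. arXiv:2310.17223.

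Xu, Q., Mei, Y. and Moustakides, G. V. (2021). Optimum multi-stream sequential change-point detection with sampling control. \emph{IEEE Trans. Inform. Theory} \textbf{67}, 7627--7636.

Zigangirov, K. Sh. (1966). On a problem in optimal scanning. \emph{Theory Probab. Appl.} \textbf{11}, 294--298.

\endgroup

\end{document}
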